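# Robust Shortest Paths by Comparison of Two Value Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider shortest path problems where a control determines a set of successor nodes, an opponent picks the successor from this set, and lengths may have either sign. Assume that some policy guarantees arrival at the destination and that cycles have positive length. Using semicontractive dynamic programming, Bertsekas proved that the optimal cost function is then the only real-valued solution of Bellman's equation, that the equation characterizes the optimal policies, and that value iteration converges from every real-valued function. We give a short self-contained proof of this theorem. It rests on one fact: any two value iteration sequences coincide after finitely many steps. Existence, uniqueness, and convergence all follow from this fact at once, and convergence is strengthened to finite termination, with an explicit bound.

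## 1. INTRODUCTION

In this paper we give a new proof of the main result of Bertsekas on robust shortest paths ([Ber16a], Prop. 4.3). The idea is that if two runs of value iteration (VI for short) disagree at a node after $k$ steps, then they disagreed at one of its successors after $k-1$ steps. Tracing the disagreement back to the start produces a path with $k$ arcs whose length is bounded above independently of $k$. When cycles have positive length, this is impossible for large $k$. We begin by placing this argument among the known ones.

### *Relations with Earlier Proofs*

The proof in [Ber16a] goes through the abstract theory of [Ber13], which was further developed in [Ber16b]. It describes the costs of improper policies, characterizes the so-called regular policies by their cycles, verifies a six-part hypothesis, and invokes two general results of [Ber13].

Behind that theory is the analysis of stochastic shortest path problems by Bertsekas and Tsitsiklis [BeT91], extended to games in [PaB99] and [Yu14]. Even when stripped of its abstract setting, this approach needs three separate arguments:

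- policy improvement, to produce a solution of Bellman's equation;
- a comparison of solutions, to show that there is only one;
- monotone upper and lower sequences with a passage to the limit, to show that VI converges.

Our Prop. 3.1 replaces all three. It uses no policy improvement, monotone convergence, or continuity, and it quotes no earlier result.

The closest earlier argument is that of Busatto-Gaston, Monmege, and Reynier ([BMR17], Prop. 2), who attribute their technique to [BCFL04]. For games with integer lengths and positive cycles, they show that VI started from $+\infty$ stabilizes, by tracing a path back through the iterates and counting its cycles. We use these two devices as well, and do not claim them as new. Their proposition concerns a single monotone sequence, and the identification of its limit, as the value of the game and the greatest fixed point, is taken from Brihaye, Geeraerts, Haddad, and Monmege [BGHM17]. It does not address uniqueness or other starting functions. Our contribution is to apply the tracing to *two arbitrary sequences*. This yields the whole theorem, with no prior knowledge of a fixed point and no theory of games.

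When there is no opponent, finite termination of the Bellman-Ford algorithm from arbitrary initial conditions is classical ([BeT89], Section 4.1). With an opponent, one may also make the lengths positive by Gallai's potential transformation [Gal58], and then apply the Dijkstra-type algorithm of [KBB08]. This yields optimal costs and policies, but leaves the behavior of VI to be analyzed.

### *Problem Formulation*

We are given a finite set $X$ of $N\ge1$ nodes and a destination $t\notin X$. Each $x\in X$ has a finite nonempty set of controls $U(x)$. Once $u\in U(x)$ is chosen, the opponent selects a node $y$ from a nonempty set $Y(x,u)\subset X\cup\{t\}$. We call the triple $(x,u,y)$ a *move* from $x$ to $y$. Its length is a real number $g(x,u,y)$. No move leaves $t$, which is equivalent to the cost-free self-arc at $t$ used in [Ber16a].

A *path* $p$ is a finite sequence of moves, each starting where the preceding one ends. We write $L(p)$ for the sum of their lengths and $z(p)$ for the last node. A *cycle* is a nonempty path that ends where it starts. It is *simple* if its moves start at distinct nodes.

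A *policy* $\mu$ selects a control $\mu(x)\in U(x)$ for every $x\in X$. A path is *under* $\mu$ if all its moves have the form $(x,\mu(x),y)$. We call $\mu$ *proper* if there is no cycle under $\mu$, and *improper* otherwise. A path under a proper policy repeats no node, so it has at most $N$ moves, and it ends at $t$ if it has exactly $N$.

For a proper $\mu$, the cost $J_\mu(x)$ is the largest length of a path under $\mu$ from $x$ to $t$. The *robust shortest path problem* (RSP for short) asks for a proper policy that minimizes $J_\mu(x)$ among proper policies, at all nodes $x$ simultaneously.

Section 2 states the assumption and sets up the notation. Section 3 compares two VI sequences. Section 4 deduces the theorem, and then its variant for negative length cycles. Section 5 bounds the number of iterations. The proof of the theorem consists of Section 2, Prop. 3.1, and Prop. 4.1.

## 2. MINIMAX FORMULATION

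Our hypothesis is that of [Ber16a], Assumption 2.1.

> **Assumption 2.1:**
>
> (a) Some policy is proper.
>
> (b) Every cycle under an improper policy has positive length.

Let $P_k(x,\mu)$ be the set of paths under $\mu$ that start at $x$ and either have $k$ moves or reach $t$ in fewer. As in [Ber16a], we define the cost of an arbitrary policy, and the optimal cost over all policies, by

$$J_\mu(x)=\limsup_{k\to\infty}\ \max_{p\in P_k(x,\mu)}L(p),\qquad J^*(x)=\min_\mu J_\mu(x).$$

For proper $\mu$ this agrees with the earlier definition.

### *The Dynamic Programming Mappings*

Let $R(X)$ be the set of real-valued functions on $X$, and let $\bar J$ be the zero function. *Every $J\in R(X)$ is extended to the destination by $J(t)=0$.* Define mappings $T_\mu$ and $T$ of $R(X)$ into itself by

$$(T_\mu J)(x)=\max_{y\in Y(x,\mu(x))}\big[g(x,\mu(x),y)+J(y)\big],$$

$$(TJ)(x)=\min_{u\in U(x)}\ \max_{y\in Y(x,u)}\big[g(x,u,y)+J(y)\big].$$

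Bellman's equation is $J=TJ$, and VI generates the sequence $T^kJ$. Both mappings are monotone. We have $TJ\le T_\mu J$, and for each $J$ equality holds for some $\mu$. In particular,

$$T^kJ\le T_\mu^kJ,\qquad \forall\ \mu,\ k,\ J\in R(X).\tag{2.1}$$

Expanding the definition of $T_\mu$ $k$ times gives

$$(T_\mu^kJ)(x)=\max_{p\in P_k(x,\mu)}\big[L(p)+J(z(p))\big],\tag{2.2}$$

so $J_\mu=\limsup_{k\to\infty}T_\mu^k\bar J$. We read off two facts from Eq. (2.2).

First, if $\mu$ is proper and $k\ge N$, then $P_k(x,\mu)$ consists of the paths under $\mu$ from $x$ to $t$. Hence

$$T_\mu^kJ=J_\mu,\qquad \forall\ \mu\text{ proper},\ k\ge N,\ J\in R(X).\tag{2.3}$$

Second, if $x$ lies on a cycle under $\mu$ with $m$ moves and length $c$, then by going around it $j$ times we obtain

$$(T_\mu^{jm}J)(x)\ge jc+J(x),\qquad \forall\ j\ge1,\ J\in R(X).\tag{2.4}$$

## 3. COMPARISON OF TWO VALUE ITERATIONS

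The following proposition says that VI forgets its starting function.

> **Proposition 3.1:** Let Assumption 2.1 hold, and let $J,J'\in R(X)$. Then $T^kJ=T^kJ'$ for all sufficiently large $k$.

**Proof:** A simple cycle uses only one control at each of its nodes, so it is a cycle under some policy, and therefore has positive length. There are finitely many simple cycles. Let $\epsilon>0$ be a lower bound on their lengths, and let $G$ be the largest value of $|g|$.

From any path $p$ with $k$ moves, cut out simple cycles one at a time until no node is repeated. Each cut removes at most $N$ moves, and at most $N$ moves remain, so

$$L(p)\ge \epsilon\,(k/N-1)-NG.\tag{3.1}$$

Now write $J_k=T^kJ$ and $J'_k=T^kJ'$, and suppose that $J_k(x)<J'_k(x)$ for some $x\in X$ and $k\ge N$. Let $u$ attain the minimum that defines $J_k(x)=(TJ_{k-1})(x)$, and let $y$ maximize $g(x,u,y)+J'_{k-1}(y)$ over $Y(x,u)$. Then

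$$g(x,u,y)+J_{k-1}(y)\ \le\ J_k(x)\ <\ J'_k(x)\ \le\ g(x,u,y)+J'_{k-1}(y).\tag{3.2}$$

Thus $J_{k-1}(y)<J'_{k-1}(y)$. In particular $y\ne t$, so the step can be repeated at $y$, and so on until the index reaches $0$. This produces a path $p$ with $k$ moves and $z(p)\in X$. Adding the leftmost inequalities of Eq. (3.2) along $p$, we get

$$L(p)+J(z(p))\le J_k(x).$$

On the other hand, for a proper policy $\mu$, Eqs. (2.1) and (2.3) give $J_k(x)\le J_\mu(x)\le NG$. Together with Eq. (3.1), this yields

$$\epsilon\,(k/N-1)\le 2NG-\min_{z\in X}J(z),\tag{3.3}$$

which is false for large $k$. Hence $J_k\ge J'_k$ for all large $k$, and the reverse inequality follows by exchanging $J$ and $J'$. **Q.E.D.**

## 4. BELLMAN'S EQUATION AND OPTIMAL POLICIES

We can now prove Prop. 4.3 of [Ber16a]. Part (c) below is stronger than the original, which asserts only that $T^kJ\to J^*$.

> **Proposition 4.1:** Let Assumption 2.1 hold. Then:
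>
> (a) $J^*$ is real-valued, and $T$ has no fixed point in $R(X)$ other than $J^*$, which is one.
>
> (b) We have $J_\mu=J^*$ if and only if $T_\mu J^*=TJ^*$. Such policies exist and are all proper. Hence $J^*$ is the optimal cost function of RSP, and these policies are exactly its solutions.
>
> (c) For every $J\in R(X)$, we have $T^kJ=J^*$ for all sufficiently large $k$.
>
> (d) For $J\in R(X)$, the inequality $J\le TJ$ implies $J\le J^*$, and the inequality $J\ge TJ$ implies $J\ge J^*$.

**Proof:** By Prop. 3.1 applied to $\bar J$ and $T\bar J$, we have $T^k\bar J=T^{k+1}\bar J$ for some $k$. So $T$ has a fixed point $\hat J\in R(X)$. By Prop. 3.1 applied to any $J\in R(X)$ and $\hat J$, we have $T^kJ=\hat J$ for all large $k$. In particular, there is no other fixed point in $R(X)$.

Taking $J=\bar J$ in Eq. (2.1) shows that $\hat J\le J_\mu$ for every policy $\mu$. Let $\mu$ be any policy with $T_\mu\hat J=T\hat J$, and recall that there is one. Then $T_\mu^k\hat J=\hat J$ for all $k$. By Eq. (2.4), no cycle under $\mu$ has positive length, so $\mu$ is proper, and Eq. (2.3) gives $J_\mu=\hat J$. Hence $\hat J=J^*$. This proves (a), (c), and the existence and "if" assertions of (b).

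Conversely, let $J_\mu=J^*$. Since $J_\mu$ is finite, Eq. (2.4) with $J=\bar J$ shows that $\mu$ is proper. By Eq. (2.3), $T_\mu J_\mu=T_\mu^{N+1}\bar J=J_\mu$, so $T_\mu J^*=J^*=TJ^*$. This completes (b).

Finally, if $J\le TJ$, then by monotonicity $J\le T^kJ$ for all $k$, so $J\le J^*$ by (c). The case $J\ge TJ$ is symmetric. **Q.E.D.**

### *Extension to Negative Length Cycles*

The proof of the main result is now complete. For completeness, we show that Prop. 3.1 also yields the variant given in [Ber16a] as Prop. 4.4, again without the abstract theory. There a policy $\mu$ is called $R(X)$-*regular* (here simply *regular*) if $J_\mu\in R(X)$, $T_\mu J_\mu=J_\mu$, and $T_\mu^kJ\to J_\mu$ for every $J\in R(X)$. The most general hypothesis of that proposition is the following ([Ber16a], Assumption 4.2).

> **Assumption 4.1:** Some policy is regular, and under every policy that is not regular there is a cycle of positive length.

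In this setting we obtain a fixed point by the policy improvement argument of [BeT91]. We then fix the opponent's choices, a standard device in games, to get a problem to which Prop. 3.1 applies.

> **Proposition 4.2:** Let Assumption 4.1 hold. Then parts (a) and (d) of Prop. 4.1 hold, and $T^kJ\to J^*$ for every $J\in R(X)$. Moreover, $J_\mu=J^*$ if and only if $T_\mu J^*=TJ^*$. Such policies exist and are all regular.

**Proof:** Equation (2.4) has two consequences.

(1) If $T_\nu J\le J$ for a policy $\nu$ and some $J\in R(X)$, then $T_\nu^kJ\le T_\nu J$ for all $k\ge1$. So no cycle under $\nu$ has positive length. Hence $\nu$ is regular and $J_\nu\le T_\nu J$.

(2) Every cycle under a regular policy $\nu$ has negative length. Otherwise, take $x$ on a cycle of nonnegative length and $J$ with $J(x)>J_\nu(x)$. Then Eq. (2.4) contradicts $T_\nu^kJ\to J_\nu$.

Let $\mu$ minimize $\sum_{x\in X}J_\mu(x)$ among the regular policies, and set $\hat J=J_\mu$. Choose $\nu$ with $T_\nu\hat J=T\hat J$. Since $T\hat J\le T_\mu\hat J=\hat J$, fact (1) shows that $\nu$ is regular and $J_\nu\le T\hat J\le\hat J$. By the choice of $\mu$, equality holds, so $T\hat J=\hat J$.

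Form a reduced problem by keeping in each $Y(x,u)$ only one node $y$, which maximizes $g(x,u,y)+\hat J(y)$. Its mapping $\tilde T$ satisfies $\tilde TJ\le TJ$ for all $J$, and $\tilde T\hat J=\hat J$. Every move of the reduced problem satisfies

$$g(x,u,y)+\hat J(y)\ge\hat J(x),\tag{4.1}$$

so its cycles have nonnegative length.

Suppose that one of its simple cycles has length zero. Then Eq. (4.1) is an equality at every move of this cycle. The policy $\nu$ that uses the controls of the cycle at its nodes, and agrees with $\mu$ elsewhere, therefore satisfies $T_\nu\hat J=\hat J$. By (1) it is regular, which contradicts (2).

Thus all simple cycles of the reduced problem have positive length, and hence so do all its cycles. By (2) none of them is under $\mu$, so $\mu$ is proper for the reduced problem. This problem therefore satisfies Assumption 2.1. Applying Prop. 3.1 to it, we get for any $J\in R(X)$ and all large $k$

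$$\hat J=\tilde T^k\hat J=\tilde T^kJ\le T^kJ\le T_\mu^kJ.$$

The right side tends to $\hat J$, so $T^kJ\to\hat J$. It follows that $\hat J$ is the only fixed point in $R(X)$. By Eq. (2.1), $\hat J\le J_\nu$ for all $\nu$, so $\hat J=J_\mu=J^*$. Part (d) follows by monotonicity, as before.

If $T_\nu J^*=TJ^*$, then $\nu$ is regular by (1), and $J_\nu=\lim_{k\to\infty}T_\nu^kJ^*=J^*$. Conversely, if $J_\nu=J^*$, then by Eq. (2.4) no cycle under $\nu$ has positive length. So $\nu$ is regular, and $T_\nu J^*=J^*=TJ^*$. **Q.E.D.**

## 5. TERMINATION OF VALUE ITERATION

The proof of Prop. 3.1 also counts the iterations. Let $\epsilon$ and $G$ be as in that proof.

> **Proposition 5.1:** Let Assumption 2.1 hold, and let $J\in R(X)$. Then $T^kJ=J^*$ for all
>
> $$k>N+\frac N\epsilon\max\Big\{0,\ 2NG-\min_{z\in X}J(z)\Big\}.$$
>
> If $J\ge J^*$, then $T^kJ=J^*$ for all $k\ge N$.

**Proof:** Equations (2.1) and (2.3), applied to an optimal proper policy, give $T^kJ\le J^*$ for $k\ge N$. For $k$ in the displayed range Eq. (3.3) fails, so the proof of Prop. 3.1 with $J'=J^*$ gives $T^kJ\ge J^*$. If $J\ge J^*$, this last inequality holds for all $k$ by monotonicity. **Q.E.D.**

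The second assertion is the counterpart of the result in [Ber16a], Section 5.1, for VI started from $+\infty$. The following example shows that the first bound must depend on both $\epsilon$ and $J$.

**Example 5.1:** Let $X$ consist of one node, with two controls: stay, at length $a\in[0,1]$, or move to $t$, at length $1$. Then $TJ=\min\{a+J,\,1\}$. If $a>0$, we have $J^*=1$, and VI started from $J\le1$ needs exactly $\lceil(1-J)/a\rceil$ iterations. If $a=0$, every $J\le1$ is a fixed point, as noted in [Ber16a]. So "positive" cannot be weakened to "nonnegative" in Assumption 2.1(b).

## 6. CONCLUDING REMARKS

We have derived the basic theory of robust shortest paths from the fact that VI forgets its starting function in finitely many steps. The two parts of Assumption 2.1 play separate roles in the proof. Positive cycles make a path with many moves long, and a proper policy keeps the traced path short.

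The result of [Ber16a] on zero length cycles (Prop. 4.5 there) is obtained from its main theorem by perturbing the lengths, with no further use of the abstract theory. It may therefore be based on our Prop. 4.1 as well.

The simplification relies on the finiteness of the graph and the absence of random transitions. In stochastic problems VI generally does not terminate, so Prop. 3.1 fails, and the methods of [BeT91] and [Ber13] remain the appropriate tools.

## 7. REFERENCES

[BCFL04] Bouyer, P., Cassez, F., Fleury, E., and Larsen, K. G., 2004. "Optimal Strategies in Priced Timed Game Automata," Proc. of FSTTCS 2004, Lecture Notes in Computer Science, Vol. 3328, pp. 148-160.

[BGHM17] Brihaye, T., Geeraerts, G., Haddad, A., and Monmege, B., 2017. "Pseudopolynomial Iterative Algorithm to Solve Total-Payoff Games and Min-Cost Reachability Games," Acta Informatica, Vol. 54, pp. 85-125; see also arXiv:1407.5030.

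[BMR17] Busatto-Gaston, D., Monmege, B., and Reynier, P.-A., 2017. "Optimal Reachability in Divergent Weighted Timed Games," Proc. of FoSSaCS 2017; arXiv:1701.03716.

[BeT89] Bertsekas, D. P., and Tsitsiklis, J. N., 1989. Parallel and Distributed Computation: Numerical Methods, Prentice-Hall, Englewood Cliffs, NJ.

[BeT91] Bertsekas, D. P., and Tsitsiklis, J. N., 1991. "An Analysis of Stochastic Shortest Path Problems," Math. of Operations Research, Vol. 16, pp. 580-595.

[Ber13] Bertsekas, D. P., 2013. Abstract Dynamic Programming, Athena Scientific, Belmont, MA; 3rd edition, 2022.

[Ber16a] Bertsekas, D. P., 2016. "Robust Shortest Path Planning and Semicontractive Dynamic Programming," arXiv:1608.01670; Naval Research Logistics, DOI 10.1002/nav.21697. Statement numbers refer to the arXiv version.

[Ber16b] Bertsekas, D. P., 2016. "Regular Policies in Abstract Dynamic Programming," arXiv:1609.03115.

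[Gal58] Gallai, T., 1958. "Maximum-Minimum Sätze über Graphen," Acta Math. Acad. Sci. Hungar., Vol. 9, pp. 395-434.

[KBB08] Khachiyan, L., Boros, E., Borys, K., Elbassioni, K., Gurvich, V., Rudolf, G., and Zhao, J., 2008. "On Short Paths Interdiction Problems: Total and Node-Wise Limited Interdiction," Theory of Computing Systems, Vol. 43, pp. 204-233.

[PaB99] Patek, S. D., and Bertsekas, D. P., 1999. "Stochastic Shortest Path Games," SIAM J. on Control and Optimization, Vol. 37, pp. 804-824.

[Yu14] Yu, H., 2014. "Stochastic Shortest Path Games and Q-Learning," arXiv:1412.8570.
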